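\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\ee}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\diag}{\operatorname{diag}}
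\newcommand{\SU}{\operatorname{SU}}

\begin{document}

\title[Automatic continuity and non-Gamma II$_1$ factors]{Automatic continuity for unitary groups of non-Gamma II$_1$ factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A topological group has automatic continuity if each of its homomorphisms into a separable topological group is continuous. Tsankov proved this for the unitary group of $\ell^2$. For II$_1$ factors, the theorem of Dowerk and Thom gives continuity only when the target has small invariant neighborhoods. We construct II$_1$ factors for which this restriction is unnecessary, and we do so in the absence of central sequences: every separable tracial von Neumann algebra embeds into a separable non-Gamma II$_1$ factor whose unitary group has the Steinhaus property, and hence automatic continuity. We first reduce the Steinhaus property to an exact factorization, modulo elements of small rank, through the commutants of two commuting matrix algebras. We then force this factorization by an inductive construction with amalgamated free products, during which a property (T) subfactor remains irreducible.
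\end{abstract}

\maketitle

\section{Introduction}

A recurring phenomenon among large Polish groups is that the topology is already encoded in the multiplication. Its strongest form is \emph{automatic continuity}: every abstract homomorphism from the group into a separable topological group is continuous. This holds for the infinite symmetric group \cite{KR07}, for the homeomorphism group of the line \cite{RS07}, for full groups of ergodic measure preserving countable equivalence relations \cite{KT10}, for the automorphism group of a standard atomless probability space \cite{BBM13}, and for the isometry group of the Urysohn space \cite{Sab19}. For unitary groups of factors of type I the situation is understood. The groups $\cU(\M_n(\C))$ have discontinuous actions on countable sets \cite{Tho99,Kal00}, whereas Tsankov \cite{Tsa13} proved that the unitary group of $\ell^2$ has automatic continuity.

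The unitary group $\cU(M)$ of a separable II$_1$ factor, with the strong operator topology, lies between these two cases. The method of ample generics and its topometric version \cite{KR07,BBM13} do not apply to it, because the trace is a non-constant continuous class function. The closest earlier result is due to Dowerk and Thom \cite{DT19}. They proved that the projective unitary group $\cU(M)/\T$ has a unique Polish group topology, and that its homomorphisms into Polish SIN groups are continuous. Here SIN means that the identity has a basis of conjugation invariant neighborhoods. Their theorem holds for matrix algebras as well, and it does not cover targets such as the isometry group of a separable Banach space. More recently, Bernard and Schneider \cite{BS24} proved automatic continuity for unit groups of non-discrete irreducible continuous rings. That result concerns the rank topology, which on $\cU(M)$ is much finer than the strong topology and is not separable. These works leave open whether the unitary group of a II$_1$ factor can have automatic continuity.

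We answer this question positively. Moreover, our examples do not have property Gamma, that is, they satisfy $M'\cap M^\omega=\C1$ for a free ultrafilter $\omega$ on $\N$. The Steinhaus property in the statement is recalled in Section \ref{sec-steinhaus}.

\begin{main}\label{main-A}
Every separable tracial von Neumann algebra admits a trace preserving embedding into a separable non-Gamma II$_1$ factor $M$ such that $\cU(M)$ is Steinhaus. In particular, every homomorphism from $\cU(M)$ or from $\cU(M)/\T$ into a separable topological group is continuous.
\end{main}

Thus every action of such a group by isometries of a separable metric space, or by homeomorphisms of a compact metrizable space, is continuous. There are uncountably many non-isomorphic factors as in Theorem \ref{main-A}, since otherwise their tensor product would be a universal separable II$_1$ factor, contrary to \cite{Oza04}.

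The proof passes through an algebraic condition. Write $\rk(x)$ for the trace of the support projection of $x$. A \emph{dyadic subfactor} is a unital copy of $\M_{2^r}(\C)$ for some $r\geq0$.

\begin{defn}\label{def-split}
A II$_1$ factor $P$ is \emph{$m$-split} if the following holds. For any two commuting isomorphic dyadic subfactors $D_1,D_2\subset P$ and any $\eta>0$, there is $K<\infty$ such that every $x\in\cU(P)$ can be written as
\[
x=a_1b_1+\cdots+a_mb_m+\rho,
\]
where $\rk(\rho)\leq\eta$, and each $a_l$ and each $b_l$ has norm at most $K$ and commutes with $D_1$ or with $D_2$.
\end{defn}

It is essential that $m$ does not grow with the size of $D_1$, and that the error is small in rank. An error that is small in norm would be of no use, since the homomorphisms under study are not yet known to be continuous.

\begin{main}\label{main-B}
If $P$ is an $m$-split II$_1$ factor and $n\geq 4m+4$, then $\cU(\M_n(P))$ is Steinhaus, with an exponent depending only on $n$.
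\end{main}

\begin{main}\label{main-C}
Every separable tracial von Neumann algebra admits a trace preserving embedding into a separable $4$-split II$_1$ factor that contains $L(SL_3(\Z))$ as an irreducible subfactor.
\end{main}

The construction in Theorem \ref{main-C} uses a technique of Chifan, Ioana and Kunnawalkam Elayavalli \cite{CIKE23}: one adds commutation relations by gluing in ``handles'' through amalgamated free products, and applies \cite{IPP08} to keep a property (T) subfactor irreducible. We also use two devices from later work. One is to reach arbitrary elements through auxiliary free elements, so that handles are needed only for elements in special position. This is how Kunnawalkam Elayavalli and Patchell obtain non-Gamma factors with a single sequential commutation orbit in \cite[Theorem 4.3]{KEP23}. The other is to amalgamate over subalgebras with the Haagerup property, as in \cite{GKEPT24}.

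The main difficulty is that a separable construction can attach handles only to a countable dense set, while Definition \ref{def-split} asks for an identity at every unitary. We therefore expand $x$ as a rapidly convergent series over the dense set. Modulo small rank, each term is a multiple of a difference of two circular elements. Our handles equip the matrix coefficients of these circular elements with independent signs. A piece of linear algebra over $\Z/2\Z$ then sums each of the two resulting infinite series into a single commutator.

Theorem \ref{main-A} does not determine which II$_1$ factors have automatic continuity, and we make no claim about the hyperfinite factor or the free group factors. Two questions seem natural in view of the proof. Can the unitary group of a factor which itself has property (T) have automatic continuity? Is it enough that the factor have a single sequential commutation orbit in the sense of \cite{KEP23}?

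\subsection*{Structure of the paper}
Section 2 fixes notation and collects the results that we quote. Section 3 contains the construction and the proof of Theorem \ref{main-C}. Section 4, which is independent of Section 3, studies syndetic subsets of the unitary group of an arbitrary II$_1$ factor. Theorems \ref{main-B} and \ref{main-A} are deduced in Section 5.

\section{Preliminaries}

\subsection{Background and notation}
Inclusions of tracial von Neumann algebras are unital and trace preserving, and ``separable'' refers to the predual. On $\cU(M)$ the strong topology is the $\|\cdot\|_2$-topology. For a projection $p$ we view $\cU(pMp)$ inside $\cU(M)$ via $u\mapsto u+1-p$. We write $[a,b]=ab-ba$.

Any two unital embeddings of $\M_d(\C)$ into a II$_1$ factor are unitarily conjugate. In a tracial von Neumann algebra every $x$ equals $u|x|$ for some unitary $u$, and so every contraction is the average of two unitaries. The rank satisfies $\rk(xy)\leq\min(\rk x,\rk y)$, and $\rk(\sum_jx_j)\leq\sum_j\rk(x_j)$ for finite or norm convergent sums. Every $x\in M$ lies in a corner $pMp$ with $\tau(p)\leq2\rk(x)$.

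\begin{lem}\label{lem-series}
Let $P$ be a tracial von Neumann algebra, let $\cG\subset\cU(P)$ be $\|\cdot\|_2$-dense, and let $\eta>0$. Let $(\alpha_l)_{l\geq0}$ be a summable sequence of positive numbers with $\alpha_0=1$, and put $\ee_{2l+1}=\ee_{2l+2}=\alpha_l/2$. Then for every $x\in\cU(P)$ there are $z_n\in\cG$ with $\rk(x-\sum_{n\geq1}\ee_nz_n)\leq\eta$.
\end{lem}

\begin{proof}
Set $x_0=x$, and suppose that $\|x_l\|\leq\alpha_l$. Then $x_l$ is $\alpha_l/2$ times a sum of two unitaries. So we can choose $z_{2l+1},z_{2l+2}\in\cG$ such that $y=x_l-\frac{\alpha_l}{2}(z_{2l+1}+z_{2l+2})$ satisfies $\|y\|_2^2\leq\alpha_{l+1}^2\eta2^{-l-1}$. The spectral projection $p$ of $|y|$ for $(\alpha_{l+1},\infty)$ has trace at most $\eta2^{-l-1}$. Put $\rho_l=yp$ and $x_{l+1}=y(1-p)$, so that $\|x_{l+1}\|\leq\alpha_{l+1}$. As $\|x_l\|\to0$, the series $\sum_l\rho_l$ converges in norm to $x-\sum_n\ee_nz_n$.
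\end{proof}

\subsection{The Steinhaus property}\label{sec-steinhaus}
We call a subset $W$ of a group $G$ \emph{syndetic} if $1\in W=W^{-1}$ and $G=\bigcup_{j\geq1}g_jW$ for some sequence $(g_j)$ in $G$. A topological group is \emph{Steinhaus}, with exponent $k$, if $W^k$ is a neighborhood of $1$ for every syndetic $W$. No regularity is assumed of $W$.

\begin{fact}[{\cite[Proposition 2]{RS07}}]\label{fact-RS}
Every homomorphism from a Steinhaus group into a separable topological group is continuous.
\end{fact}

If $W$ is syndetic in $G$ and $H$ is a subgroup, then $H\cap W^2$ is syndetic in $H$. Indeed, $H\cap g_jW\subset h(H\cap W^2)$ for any $h\in H\cap g_jW$. In particular, $W^2$ meets every uncountable subgroup in an uncountable set.

We need the following quantitative form of a theorem of Broise.

\begin{fact}[\cite{Bro67}; see {\cite[Corollary 3.2]{DT19}}]\label{fact-broise}
Every unitary in a II$_1$ factor is a product of $32$ symmetries of trace zero.
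\end{fact}

\subsection{Amalgamated free products and property (T)}
Matrix algebras and free group factors have the Haagerup property. It passes to corners, to matrix amplifications and to tracial free products \cite{Boc93}.

\begin{fact}\label{fact-T}
Let $N$ be a II$_1$ factor with property (T), contained in a tracial von Neumann algebra $A$.
\begin{enumerate}
\item If $N'\cap A=\C1$, and $Q$ is a common subalgebra of $A$ and a tracial von Neumann algebra $B$, and $Q$ has the Haagerup property, then $N'\cap(A*_QB)=\C1$.
\item If $A$ is generated by an increasing sequence of subalgebras $A_i\supset N$ with $N'\cap A_i=\C1$, then $N'\cap A=\C1$.
\item If $N'\cap A=\C1$, then $A$ is a non-Gamma II$_1$ factor.
\end{enumerate}
\end{fact}

\begin{proof}
A property (T) II$_1$ factor does not embed into an algebra with the Haagerup property \cite{CJ85}. Hence no corner of $N$ embeds into $Q$ inside $A$ in the sense of Popa. Under this hypothesis, \cite[Theorem 1.1]{IPP08} states that $N'\cap(A*_QB)\subset A$, which gives (1). For (2), if $x\in N'\cap A$, then $E_{A_i}(x)$ is a scalar for every $i$. For (3), property (T) gives $N'\cap A^\omega=(N'\cap A)^\omega=\C1$.
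\end{proof}

\subsection{Circular elements}
Let $B\subset A$ be tracial von Neumann algebras. We say that $\zeta\in A$ is \emph{circular over $B$} if it is a circular element with $\tau(\zeta^*\zeta)=1$ and is $*$-free from $B$. Then $\|\zeta\|=2$ and $W^*(\zeta)\cong L(\F_2)$. The following is standard; see \cite{Voi90,NSS02}.

\begin{fact}\label{fact-circular}
Let $\zeta$ be circular over $B$.
\begin{enumerate}
\item For every $z\in\cU(B)$, the element $z\zeta$ is circular over $B$.
\item Suppose that $B=E\otimes C$ with $E=\M_d(\C)$, and let $w_1,\ldots,w_{d^2}$ be an orthonormal basis of $E$ consisting of unitaries. Write $\zeta=\sum_iw_i\zeta_i$ with $\zeta_i\in E'\cap A$. Then the $\zeta_i$ are circular elements of variance $d^{-2}$, and $C,\zeta_1,\ldots,\zeta_{d^2}$ are $*$-free.
\end{enumerate}
\end{fact}

\begin{proof}
An element $\zeta$ is circular over $B$ exactly when its only non-zero $B$-valued free cumulants are $E_B(\zeta b\zeta^*)=E_B(\zeta^*b\zeta)=\tau(b)1$. This gives (1). For (2), start instead with a family $(\zeta_i)$ as in the conclusion. The element $\sum_iw_i\otimes\zeta_i$ satisfies the criterion, because
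\[
d^{-2}\sum_iw_i(\mathrm{id}\otimes\tau)(b)w_i^*=d^{-2}\sum_iw_i^*(\mathrm{id}\otimes\tau)(b)w_i=\tau(b)1 .
\]
So it has the same joint law with $B$ as $\zeta$. That law determines the joint law of $C$ and the coefficients, since $\zeta_i=d^{-2}\sum_jw_j(w_i^*\zeta)w_j^*$.
\end{proof}

A linear combination of circular elements has trace zero, so it cannot equal $1$. This obstruction disappears modulo small rank.

\begin{lem}\label{lem-mask}
For every $j\geq1$ there is $\lambda_j>0$ with the following property. If $A$ is a tracial von Neumann algebra and $z\in\cU(A)$, then there are $\zeta,\zeta'\in A*L(\F_2)$, each circular over $A$, such that
\[
\rk\big(z-\lambda_j(\zeta-\zeta')\big)\leq2^{-j}.
\]
\end{lem}

\begin{proof}
Choose $t>0$ so that the standard semicircle law and its translate by $t$ are within $2^{-j}$ in total variation. A maximal coupling of these two laws gives standard semicircular elements $s,s'\in L^\infty[0,1]$ with $s-s'=t$ outside a set of measure $2^{-j}$. Write $L(\F_2)=L^\infty[0,1]*W^*(s'')$ with $s''$ a standard semicircular element. Both $c=(s+is'')/\sqrt2$ and $c'=(s'+is'')/\sqrt2$ are circular over $A$. With $\lambda_j=\sqrt2/t$ we have $\rk(1-\lambda_j(c-c'))\leq2^{-j}$. Take $\zeta=zc$ and $\zeta'=zc'$, and use Fact \ref{fact-circular}(1).
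\end{proof}

\section{Split factors without property Gamma}

\subsection{Summing a series into one commutator}
Let $B_1,B_2,\ldots$ be commuting unital copies of $\M_2(\C)$ in a von Neumann algebra, and let $X_i,Y_i,Z_i$ be the Pauli matrices of $B_i$. A \emph{Pauli string} is a finite product containing one letter from $\{1,X_i,Y_i,Z_i\}$ for each $i$. It is a self-adjoint unitary, and we say that it \emph{ends at $i$} if its last letter different from $1$ belongs to $B_i$.

Under multiplication modulo scalars, the Pauli strings form a vector space over $\Z/2\Z$. Put $\langle v,w\rangle=0$ if $v$ and $w$ commute, and $\langle v,w\rangle=1$ if they anticommute. This is a symmetric bilinear form. For each $r$ it is non-degenerate on the $4^r$ strings in $B_1\vee\cdots\vee B_r$, and these strings are an orthonormal basis of that algebra.

\begin{lem}\label{lem-pauli}
Let $r\geq0$, and for each $n\geq1$ let $\sigma_n$ be a Pauli string that ends at $r+2n-1$. Let $c_n$ be elements commuting with all of the $B_i$, with $\sum_n\|c_n\|^{1/2}\leq K$. Then
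\[
\sum_{n\geq1}\sigma_nc_n=[a,b],
\]
where $\|a\|,\|b\|\leq K$, the element $a$ belongs to $C^*(B_1,B_2,\ldots)$, and $b$ commutes with $B_1,\ldots,B_r$.
\end{lem}

\begin{proof}
We choose inductively Pauli strings $v_n$, ending at $r+2n$, such that
\begin{align*}
\langle v_n,w\rangle&=\langle\sigma_n,w\rangle &&\text{for } w\in\{X_1,Z_1,\ldots,X_r,Z_r\},\\
\langle v_n,v_l\rangle=\langle v_n,\sigma_l\rangle&=\langle\sigma_n,v_l\rangle &&\text{for } l<n,\\
\langle v_n,\sigma_n\rangle&=1.
\end{align*}
The strings $\sigma_1,v_1,\ldots,\sigma_{n-1},v_{n-1},\sigma_n$ end at the distinct positions $r+1,\ldots,r+2n-1$. Together with $X_1,Z_1,\ldots,X_r,Z_r$ they are therefore linearly independent. By non-degeneracy the equations have a solution in $B_1\vee\cdots\vee B_{r+2n-1}$. Multiplying it by $Z_{r+2n}$ changes none of the pairings, and gives $v_n$.

The equations say that $v_n\sigma_n$ commutes with $B_1,\ldots,B_r$, commutes with $v_l$ for every $l\neq n$, and anticommutes with $v_n$. Thus $[v_l,v_n\sigma_n]=2\delta_{ln}\sigma_n$. Omitting the terms with $c_n=0$, we may take
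\[
a=\sum_n\|c_n\|^{1/2}v_n,\qquad b=\frac12\sum_n\|c_n\|^{-1/2}v_n\sigma_nc_n.\qedhere
\]
\end{proof}

\subsection{Attaching a handle to a circular element}
The next definition records a finite stage of a series as in Lemma \ref{lem-pauli}.

\begin{defn}\label{def-frame}
A \emph{frame of length $r$} in a tracial von Neumann algebra $A$ is a tuple $\ff=(B_1,\ldots,B_r;C)$ of commuting von Neumann subalgebras, where each $B_i$ is a copy of $\M_2(\C)$ with specified Pauli matrices and $C$ has the Haagerup property.

An \emph{extension of $\ff$ carrying $\zeta\in A$} is a frame $(B_1,\ldots,B_{\tilde r};\tilde C)$ of length $\tilde r=r+2\cdot4^r$, with the same first $r$ entries and with $C\subset\tilde C$, such that
\[
\zeta=\sum_{i=1}^{4^r}w_iZ_{r+2i-1}c_i\qquad\text{for some } c_i\in\tilde C \text{ with } \|c_i\|\leq2 .
\]
Here $w_1,\ldots,w_{4^r}$ are the Pauli strings in $B_1\vee\cdots\vee B_r$.
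\end{defn}

For the rest of this section $N=L(SL_3(\Z))$, which is a II$_1$ factor with property (T).

\begin{lem}\label{lem-handle}
Let $A\supset N$ be separable with $N'\cap A=\C1$. Let $\ff$ be a frame in $A$, and let $\zeta\in A$ be circular over the algebra generated by $\ff$. Then there is a separable $\tilde A\supset A$ with $N'\cap\tilde A=\C1$ in which $\ff$ has an extension carrying $\zeta$.
\end{lem}

\begin{proof}
Write $\ff=(B_1,\ldots,B_r;C)$ and $E=B_1\vee\cdots\vee B_r$, and expand $\zeta=\sum_iw_i\zeta_i$ with $\zeta_i\in E'\cap A$. Put $Q=W^*(E,C,\zeta)$. By Fact \ref{fact-circular}(2),
\[
Q=E\otimes Q_0,\qquad Q_0=C*W^*(\zeta_1)*\cdots*W^*(\zeta_{4^r}),\qquad\|\zeta_i\|\leq2 .
\]
So $Q_0$ and $Q$ have the Haagerup property. Moreover, for each $\epsilon\in\{\pm1\}^{4^r}$ there is a trace preserving automorphism $\alpha_\epsilon$ of $Q$ which fixes $E\otimes C$ pointwise and sends $\zeta_i$ to $\epsilon_i\zeta_i$.

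Let $F$ be the tensor product of new copies $B_{r+1},\ldots,B_{\tilde r}$ of $\M_2(\C)$. Let $p_\epsilon\in F$ be the joint spectral projection on which $Z_{r+2i-1}=\epsilon_i$ for all $i$. The formula
\[
\theta(y)=\sum_\epsilon\alpha_\epsilon(y)\otimes p_\epsilon
\]
defines a trace preserving embedding $\theta\colon Q\to Q\otimes F$. It satisfies $\theta(y)=y\otimes1$ for $y\in E\otimes C$, and $\theta(\zeta)=\sum_iw_i\zeta_i\otimes Z_{r+2i-1}$.

Define $\tilde A=A*_Q(Q\otimes F)$, where $Q$ is embedded in the second algebra by $\theta$. Then $N'\cap\tilde A=\C1$ by Fact \ref{fact-T}(1). Inside the second algebra take $\tilde C=Q_0\otimes1$ and $c_i=\zeta_i\otimes1$. Then $(B_1,\ldots,B_{\tilde r};\tilde C)$ is the required extension.
\end{proof}

Note that $\tilde C$ is not the original copy of $Q_0$ in $A$. The new matrix algebras commute with the coefficients $c_i$, but not with $\zeta$.

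\begin{prop}\label{prop-limit}
Let $A_0$ be a separable tracial von Neumann algebra. There are a separable II$_1$ factor $P$ containing $A_0$ and $N$, with $N'\cap P=\C1$, a $\|\cdot\|_2$-dense set $\cG\subset\cU(P)$, and a set $\cF$ of frames in $P$ such that:
\begin{enumerate}
\item for every $r\geq0$, the set $\cF$ contains a frame $(B_1,\ldots,B_r;C)$ with $C\cong\M_{2^r}(\C)$;
\item for all $\ff,\ff'\in\cF$, $z\in\cG$ and $j\geq1$, there are $\zeta,\zeta'\in P$ with $\rk(z-\lambda_j(\zeta-\zeta'))\leq2^{-j}$, such that $\cF$ contains an extension of $\ff$ carrying $\zeta$ and an extension of $\ff'$ carrying $\zeta'$.
\end{enumerate}
\end{prop}

\begin{proof}
We build increasing sequences of separable algebras $P_\nu$ with $N'\cap P_\nu=\C1$, countable dense sets $\cG_\nu\subset\cU(P_\nu)$, and countable sets $\cF_\nu$ of frames in $P_\nu$. Start with $P_1=N*A_0$, which is a II$_1$ factor with $N'\cap P_1=\C1$ by Fact \ref{fact-T}. Let $\cF_1$ contain one frame as in (1) for each $r$.

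Given stage $\nu$, list the countably many quadruples $(\ff,\ff',z,j)$ with $\ff,\ff'\in\cF_\nu$, $z\in\cG_\nu$ and $j\geq1$, and treat them in turn. Let $A$ be the algebra obtained so far. Pass to $A*L(\F_2)$ and take $\zeta,\zeta'$ from Lemma \ref{lem-mask}. Each of them is circular over $A$, which contains both frames. We can therefore apply Lemma \ref{lem-handle} first to $(\ff,\zeta)$ and then to $(\ff',\zeta')$.

Let $P_{\nu+1}$ be the tracial inductive limit of these extensions. Let $\cF_{\nu+1}$ consist of $\cF_\nu$ and the new frames, and enlarge $\cG_\nu$ to a countable dense subset $\cG_{\nu+1}$ of $\cU(P_{\nu+1})$. Finally, let $P$ be the tracial inductive limit of the $P_\nu$, and put $\cF=\bigcup_\nu\cF_\nu$ and $\cG=\bigcup_\nu\cG_\nu$. By Fact \ref{fact-T}, the subfactor $N$ is irreducible at every step and in $P$. The set $\cG$ is dense in $\cU(P)$ by Kaplansky's theorem.
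\end{proof}

\subsection{The factorization}

\begin{proof}[Proof of Theorem \ref{main-C}]
We show that the factor $P$ of Proposition \ref{prop-limit} is $4$-split. Fix $\eta>0$ and commuting copies $D_1,D_2$ of $\M_{2^r}(\C)$ in $P$. All such pairs are unitarily conjugate, so we may assume that $D_1=B_1\vee\cdots\vee B_r$ for a frame $\ff_0=(B_1,\ldots,B_r;D_2)\in\cF$.

We first fix all constants. Put $r_0=r$ and $r_n=r_{n-1}+2\cdot4^{r_{n-1}}$. Choose integers $j(n)\geq1$ with $\sum_n2^{-j(n)}\leq\eta/2$. Then choose the sequence $(\alpha_l)$ of Lemma \ref{lem-series} to decrease so quickly that
\[
K:=\sum_{n\geq1}4^{r_{n-1}}\big(2\ee_n\lambda_{j(n)}\big)^{1/2}<\infty .
\]
The number $K$ depends only on $r$ and $\eta$.

Now let $x\in\cU(P)$. Lemma \ref{lem-series} gives $z_n\in\cG$ with $\rk(x-\sum_n\ee_nz_n)\leq\eta/2$. Put $\ff_0'=\ff_0$. Applying Proposition \ref{prop-limit}(2) successively to $(\ff_{n-1},\ff'_{n-1},z_n,j(n))$, we get elements $\zeta_n,\zeta_n'$ and frames $\ff_n,\ff_n'\in\cF$ of length $r_n$. Here $\ff_n$ is an extension of $\ff_{n-1}$ carrying $\zeta_n$, and likewise for the primed objects. The series
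\[
y=\sum_n\ee_n\lambda_{j(n)}\zeta_n,\qquad y'=\sum_n\ee_n\lambda_{j(n)}\zeta_n'
\]
converge in norm, and $\rk(x-y+y')\leq\eta$.

The frames $\ff_n$ determine an infinite commuting sequence $B_1,B_2,\ldots$ and an increasing sequence of algebras $D_2=C_0\subset C_1\subset\cdots$. Since this sequence increases, each $C_n$ commutes with every $B_i$. Substitute into $y$ the expansion of each $\zeta_n$ from Definition \ref{def-frame}. The Pauli strings that occur end at $r+1,r+3,r+5,\ldots$, one at each of these positions. The $4^{r_{n-1}}$ coefficients coming from $\zeta_n$ lie in $C_n$ and have norm at most $2\ee_n\lambda_{j(n)}$.

Lemma \ref{lem-pauli} therefore gives $y=[a,b]$ with $\|a\|,\|b\|\leq K$. The element $b$ commutes with $D_1$, and $a\in C^*(B_1,B_2,\ldots)$ commutes with $D_2$. The frames $\ff_n'$ give $y'=[a',b']$ with the same properties. Hence
\[
\rk\big(x-[a,b]+[a',b']\big)\leq\eta,
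\]
and the two commutators consist of four products of the required kind.
\end{proof}

\section{Syndetic subsets of unitary groups}

Throughout this section $M$ is an arbitrary II$_1$ factor and $W\subset\cU(M)$ is syndetic, with $\cU(M)=\bigcup_{j\geq1}g_jW$. Neighborhoods are allowed to depend on $W$, but exponents are not.

\subsection{Unitaries of small support}
The first lemma adapts the argument of Kittrell and Tsankov for full groups \cite{KT10}; compare also \cite{RS07,BS24}.

\begin{lem}\label{lem-rank}
There is $\eta_0>0$ such that $W^{194}$ contains every unitary $u$ with $\rk(u-1)\leq\eta_0$.
\end{lem}

\begin{proof}
Choose non-zero projections $f_j$ with $\sum_{j\geq1}f_j=1$, and let $H$ be the group of unitaries commuting with all of them. For some $j$, the map $h\mapsto hf_j$ sends $H\cap g_jW$ onto the unitary group of $f_jMf_j$. Otherwise we could pick a missed unitary in each corner, and their sum would lie in no $g_jW$. Put $f=f_j$. Then $h\mapsto hf$ also sends $H\cap W^2$ onto the unitary group of $fMf$.

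Take a diffuse abelian subalgebra of a corner of $fMf$ of trace $\tau(f)/2$. Its symmetries form an uncountable group. Hence $1-2q\in W^2$ for some projection $q\leq f$ with $0<\tau(q)\leq\tau(f)/2$. Choose a projection $p\leq f$ with $\tau(p)=2\tau(q)$. Every trace zero symmetry of $pMp$ is conjugate to $1-2q$ by an element of $H\cap W^2$, so it lies in $W^6$. By Fact \ref{fact-broise}, $\cU(pMp)\subset W^{192}$.

It remains to see that every projection of small enough trace lies under $wpw^*$ for some $w\in W$. If not, choose counterexamples $q_j$ with $\tau(q_j)\leq2^{-j}\tau(p)$. There is a unitary $v$ with $\bigvee_jg_jq_jg_j^*\leq vpv^*$. Writing $v=g_jw$ with $w\in W$, we get $q_j\leq wpw^*$, a contradiction.
\end{proof}

\subsection{Tame families and good unitaries}
Let $\M_n(P)\subset M$ be a II$_1$ subfactor with a specified matrix decomposition, where $n\geq2$. Let $e_1,\ldots,e_n$ be the standard columns in $P^n$. An \emph{isometry of width $d$} is a matrix $T\in\M_{n\times d}(P)$ with $T^*T=1$, and we describe it by listing its columns. It defines a homomorphism
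\[
\pi_T\colon\cU(\M_d(P))\to\cU(M),\qquad\pi_T(g)=TgT^*+1-TT^*.
\]
Multiplying all columns of $T$ on the right by one unitary of $P$ does not change the restriction of $\pi_T$ to the scalar matrices $\SU(d)$. We use this without further comment.

\begin{defn}
A family $\cT$ of isometries of width $d$ is \emph{$k$-tame} if there is a neighborhood $O$ of $1$ in $\SU(d)$ with $\pi_T(O)\subset W^k$ for all $T\in\cT$. A set $\cX\subset\cU(P)$ is \emph{$k$-good} if the family $\{(e_i,e_ju):u\in\cX,\ i\neq j\}$ is $k$-tame.
\end{defn}

A finite union of $k$-good sets is $k$-good. If $\cT$ is $k$-tame and $\iota\colon\C^2\to\C^d$ is a fixed scalar isometry, then $\{T\iota:T\in\cT\}$ is $k$-tame. The next lemma is a converse. Its proof is Krener's argument from control theory \cite{Kre74}.

\begin{lem}\label{lem-lie}
Let $\iota_1,\ldots,\iota_s\colon\C^2\to\C^d$ be isometries such that the Lie algebras $\iota_l\,\su(2)\,\iota_l^*$ generate $\su(d)$. Let $\cT$ be a family of isometries of width $d$. If $\{T\iota_l:T\in\cT,\ l\leq s\}$ is $k$-tame, then $\cT$ is $2d^2k$-tame.
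\end{lem}

\begin{proof}
Let $\Xi$ be the union of bases of these Lie algebras. There is $\delta>0$ with $\pi_T(e^{t\xi})\in W^k$ for all $T\in\cT$, $\xi\in\Xi$ and $|t|<\delta$. Let $h\geq0$ be maximal such that some map
\[
(t_1,\ldots,t_h)\mapsto e^{t_h\xi_h}\cdots e^{t_1\xi_1},\qquad\xi_i\in\Xi,
\]
embeds a non-empty open subset of $(-\delta,\delta)^h$ into $\SU(d)$. Call the image $\Sigma$. By maximality, the right invariant vector field of each $\xi\in\Xi$ is everywhere tangent to $\Sigma$. The same is then true of their iterated brackets. So $h=d^2-1$ and $\Sigma$ is open. Take $O=\Sigma^{-1}\Sigma$.
\end{proof}

The hypothesis on the $\iota_l$ holds when they are the pairs of vectors along the edges of a connected graph on an orthonormal basis of $\C^d$.

Good sets are stable under products and under certain sums. For sums we use the device, familiar in quantum computation \cite{CW12}, of writing a linear combination of unitaries as the inner product of two columns.

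\begin{lem}\label{lem-calculus}
Let $n\geq3$, and let $\cX\subset\cU(P)$ be $k$-good, with $1\in\cX$.
\begin{enumerate}
\item The set $\{uv:u,v\in\cX\}$ is $18k$-good.
\item For every integer $1\leq q\leq n-2$ and every $\lambda>1$, the set of unitaries of the form $\lambda(u_1+\cdots+u_q)$ with $u_l\in\cX$ is $64n^2k$-good.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Given $i\neq j$, choose a third index $l$, and consider $T=(e_i,e_lv,e_juv)$. Its first two columns range over a $k$-tame family, and so do its last two. By Lemma \ref{lem-lie} these $T$ form an $18k$-tame family. Hence so do the pairs $(e_i,e_juv)$.

(2) Fix $i\neq j$. After relabeling we may assume that $i,j>q$. For a unitary $x=\lambda(u_1+\cdots+u_q)$, put
\[
\alpha=q^{-1/2}\sum_{l\leq q}e_l,\qquad\beta=q^{-1/2}\sum_{l\leq q}e_lu_l .
\]
Apply Lemma \ref{lem-lie} to $(e_j,e_1,\ldots,e_q)$ and to $(e_i,e_1u_1,\ldots,e_qu_q)$, joining the first column to each of the others. It follows that the pairs $(e_jx,\alpha x)$ and $(e_i,\beta)$ form $2n^2k$-tame families.

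The product $(\alpha x)^*\beta$ is the scalar $c=1/(q\lambda)\in(0,1)$, which does not depend on $x$. Put $s=\sqrt{1-c^2}$. Then
\[
T=\big(e_jx,\ \alpha x,\ s^{-1}(\beta-c\,\alpha x),\ e_i\big)
\]
is an isometry of width $4$. Let $f_1,\ldots,f_4$ be the standard basis of $\C^4$, and let $f=cf_2+sf_3$. The two pairs above are $T\iota_1$ and $T\iota_2$, where $\iota_1=(f_1,f_2)$ and $\iota_2=(f_4,f)$.

We check that the corresponding copies of $\su(2)$ generate $\su(4)$. They contain $\xi=\sqrt{-1}\,(f_2f_2^*-f_1f_1^*)$ and $\xi'=\sqrt{-1}\,(ff^*-f_4f_4^*)$. We have
\[
[\xi,\xi']=-cs\,(f_2f_3^*-f_3f_2^*),\qquad[\xi,[\xi,\xi']]=-cs\sqrt{-1}\,(f_2f_3^*+f_3f_2^*).
\]
These generate the copy of $\su(2)$ on the span of $f_2,f_3$. Adding $\iota_1$ gives $\su(3)$ on the span of $f_1,f_2,f_3$. That span contains $f$, so adding $\iota_2$ gives $\su(4)$.

By Lemma \ref{lem-lie} the isometries $T$ form a $64n^2k$-tame family. Hence so do the pairs $(e_i,e_jx)$.
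\end{proof}

In (2) the neighborhood depends on $\lambda$, but the exponent does not. This is why the constant $K$ in Definition \ref{def-split} is harmless.

\begin{prop}\label{prop-ball}
If $\cU(P)$ is $k$-good, then $W^{k'}$ contains an operator norm neighborhood of $1$ in $\cU(\M_n(P))$, where $k'$ depends only on $k$ and $n$.
\end{prop}

\begin{proof}
For $z\in\T$ and a fixed $t\in(0,\pi/2)$, put
\[
R(z)=\begin{pmatrix}\cos t&-\bar z\sin t\\ z\sin t&\cos t\end{pmatrix}=\diag(1,z)\,R(1)\,\diag(1,z)^*.
\]
Choose $t$ so small that $R(1)$ lies in the neighborhood witnessing that $\cU(P)$ is $k$-good. The same formula defines $R(v)\in\M_2(P)$ for $v\in\cU(P)$. If $T=(e_i,e_ju)$ with $i\neq j$ and $u\in\cU(P)$, then
\[
\pi_T(R(v))=\pi_{(e_i,e_juv)}(R(1))\in W^k .
\]

Since $R(z)^{-1}=R(-z)$, the curve $\gamma_z(\theta)=R(ze^{\sqrt{-1}\theta})R(-z)$ starts at $1$. Its derivative there is
\[
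\gamma_z'(0)=\sqrt{-1}\,\sin t\begin{pmatrix}-\sin t&\bar z\cos t\\ z\cos t&\sin t\end{pmatrix}.
\]
For $z=1,-1,\sqrt{-1}$ these vectors form a basis of $\su(2)$. By the inverse function theorem there are a neighborhood $O$ of $1$ in $\SU(2)$ and continuous maps $z_1,\ldots,z_6\colon O\to\T$ with $g=R(z_1(g))\cdots R(z_6(g))$ for $g\in O$. Functional calculus now gives
\begin{equation}\label{eq-field}
\pi_{(e_i,e_ju)}(F(h))\in W^{6k}
\end{equation}
for all $i\neq j$, all $u\in\cU(P)$, all normal $h\in P$, and all continuous maps $F$ from the spectrum of $h$ to $O$.

\emph{Off-diagonal elements.} Let $x\in P$ have small norm, and write $x=u|x|$ with $u$ unitary. Take $h=|x|$ in \eqref{eq-field}, and let $F(\theta)$ be the rotation by the angle $\theta$. We get $\exp(e_jxe_i^*-e_ix^*e_j^*)\in W^{6k}$.

\emph{Diagonal elements.} For $v\in\cU(P)$, let $\Delta_j(v)$ be the diagonal matrix with $v$ in position $j$ and $1$ elsewhere. Let $h\in\cU(P)$ be close to $1$ in norm. Taking $F(z)=\diag(z,\bar z)$ in \eqref{eq-field} shows that $\Delta_i(h)\Delta_j(uh^*u^*)\in W^{6k}$ for every $u\in\cU(P)$. In the same way $\Delta_i(h^*)\Delta_j(h)\in W^{6k}$. Hence $\Delta_j(uh^*u^*h)\in W^{12k}$.

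Fix an integer $L\geq1/\eta_0$, and let $v\in\cU(P)$. There is a partition of unity into $L$ projections of equal trace commuting with $v$. So we can write $P=\M_L(P_0)$ with $v=\diag(v_1,\ldots,v_L)$. Put $h_l=v_1\cdots v_l$ and $h=\diag(h_1,\ldots,h_L)$, so that $\|h-1\|\leq L\|v-1\|$. Let $u$ be the cyclic permutation matrix with $uhu^*=\diag(h_L,h_1,\ldots,h_{L-1})$. Then $uh^*u^*h$ agrees with $v$ except in the first entry. By Lemma \ref{lem-rank}, $\Delta_j(v)\in W^{12k+194}$ whenever $\|v-1\|$ is small enough.

Finally, the real Banach space of skew-adjoint elements of $\M_n(P)$ is the direct sum of its $n$ diagonal and $n(n-1)/2$ off-diagonal blocks. By the inverse function theorem in the Banach Lie group $\cU(\M_n(P))$, every unitary close to $1$ in norm is a product of exponentials of small elements, one from each block. So $k'=3n^2k+n(12k+194)$ works.
\end{proof}

\subsection{The commutant of a matrix algebra}
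The next result uses the presence of infinitely many commuting unital copies of $\M_2(\C)$.

\begin{prop}\label{prop-commutant}
There is a universal constant $k_1$ with the following property. For every II$_1$ factor $M$ and every syndetic $W\subset\cU(M)$, there is a dyadic subfactor $D\subset M$ such that $W^{k_1}$ contains an operator norm neighborhood of $1$ in $\cU(D'\cap M)$.
\end{prop}

\begin{proof}
By Proposition \ref{prop-ball}, it suffices to find a dyadic $D$ and a decomposition $D'\cap M=\M_2(P)$ for which $\cU(P)$ is $24$-good. Suppose that there is none. We construct commuting unital copies $B_1,B_2,\ldots$ of $\M_2(\C)$ in $M$ and unitaries $a_j,b_j\in B_j$ with
\begin{equation}\label{eq-hump}
a_j\in W^2,\qquad\|b_j-1\|<2^{-j},\qquad b_ja_jb_j^*\notin W^6 .
\end{equation}

Let $D=B_1\vee\cdots\vee B_{j-1}$, with $D=\C1$ if $j=1$, and write $D'\cap M=\M_2(P)$. The diagonal torus of $\SU(2)$ is uncountable, so $W^2$ contains a scalar matrix $a=\diag(z,\bar z)$ with $z\neq\pm1$. For $u\in\cU(P)$, let $\pi_u\colon\M_2(\C)\to\M_2(P)$ be conjugation by $\diag(1,u)$. On $\SU(2)$ this is $\pi_{(e_1,e_2u)}$. Note that $\pi_u(a)=a$ for every $u$.

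Consider the set
\[
S=\{bab^*:b\in\SU(2),\ \|b-1\|<2^{-j}\},
\]
which is open in the conjugacy class of $a$. For $s\in S$, the tangent plane of $Ss^{-1}$ at $1$ is orthogonal to the axis of the rotation $\operatorname{Ad}s$. Choose $s,s'\in S$ with different axes. Then $O=Ss^{-1}Ss'^{-1}$ is a neighborhood of $1$ in $\SU(2)$.

If $\pi_u(S)\subset W^6$ for every $u$, then $\pi_u(O)\subset W^{24}$ for every $u$. The pair $(e_2,e_1u)$ gives the same homomorphism as $(e_1,e_2u^*)$, up to exchanging the two coordinates of $\C^2$. So $\cU(P)$ would be $24$-good, contrary to our assumption. Hence there are $u\in\cU(P)$ and $b\in\SU(2)$ with $\|b-1\|<2^{-j}$ and $\pi_u(bab^*)\notin W^6$. Put $B_j=\pi_u(\M_2(\C))$, $a_j=a$ and $b_j=\pi_u(b)$.

For $\epsilon\in\{0,1\}^\N$, the product $b^\epsilon=\prod_jb_j^{\epsilon_j}$ converges in norm. There are distinct $\epsilon,\epsilon'$ for which $b^\epsilon$ and $b^{\epsilon'}$ lie in the same translate of $W$. Exchanging them if necessary, we find $j$ with $\epsilon_j=0$ and $\epsilon'_j=1$. Then $w=(b^\epsilon)^{-1}b^{\epsilon'}$ belongs to $W^2$, and it is $b_j$ times a unitary commuting with $B_j$. Thus $b_ja_jb_j^*=wa_jw^*\in W^6$, which contradicts \eqref{eq-hump}.
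\end{proof}

\begin{cor}\label{cor-finite}
For any subfactor $\M_n(P)\subset M$ as above, every finite subset of $\cU(P)$ is $12k_1$-good.
\end{cor}

\begin{proof}
Let $p\in M$ be a non-zero projection. Applying Proposition \ref{prop-commutant} to $pMp$ and the syndetic set $W^2\cap\cU(pMp)$ shows that $\exp(\sqrt{-1}\,tp)\in W^{2k_1}$ for all small $t$. Let $T$ be a fixed isometry of width $2$. For $\xi\in\su(2)$, the element $T\xi T^*$ is an imaginary multiple of a difference of two orthogonal projections. So $\pi_T(e^{t\xi})\in W^{4k_1}$ for all small $t$. Letting $\xi$ run through a basis of $\su(2)$, we see that $\{T\}$ is $12k_1$-tame.
\end{proof}

\section{Automatic continuity}

\begin{proof}[Proof of Theorem \ref{main-B}]
Let $M$ be isomorphic to $\M_n(P)$, and let $W\subset\cU(M)$ be syndetic. Take $\eta_0$ from Lemma \ref{lem-rank} and a dyadic subfactor $D_1$ from Proposition \ref{prop-commutant}. Choose a unital copy of $\M_n(\C)$ in $D_1'\cap M$. Its relative commutant in $M$ is isomorphic to $P$, since all unital copies of $\M_n(\C)$ are conjugate. We may therefore write $M=\M_n(P)$ with $D_1\subset P$.

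In this proof, \emph{good} means $k$-good for some $k$ that depends only on $n$. We claim that the following sets are good.
\begin{enumerate}
\item The set $\cU(D_1'\cap P)$. For $u$ in this set and $T=(e_i,e_ju)$, the unitaries $\pi_T(g)$ with $g\in\SU(2)$ commute with $D_1$ and satisfy $\|\pi_T(g)-1\|\leq\|g-1\|$. So the claim follows from the choice of $D_1$.
\item The set $\cU(D_2'\cap P)$, where $D_2\subset D_1'\cap P$ is a fixed copy of $D_1$. Let $\sigma\in D_1\vee D_2$ be the flip symmetry, so that $\cU(D_2'\cap P)=\sigma\,\cU(D_1'\cap P)\,\sigma$. Now use (1), Corollary \ref{cor-finite} and Lemma \ref{lem-calculus}(1).
\item The set of $v\in\cU(P)$ with $\rk(v-1)\leq\eta_0$ or $\rk(v+1)\leq\eta_0$. The homomorphism $\pi_{(e_i,e_jv)}$ is conjugate to $\pi_{(e_i,\pm e_j)}$ by the diagonal unitary with $\pm v$ in position $j$ and $1$ elsewhere. For the appropriate sign, that unitary lies in $W^{194}$. Now apply Corollary \ref{cor-finite} to $\{1,-1\}$.
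\end{enumerate}
Let $\cX$ be the set of products of two elements from the union of these three sets. It contains that union, and it is good by Lemma \ref{lem-calculus}(1).

Let $K$ be given by Definition \ref{def-split} for $D_1,D_2$ and $\eta_0/2$. Put $\mu=2+K+mK^2$. For $x\in\cU(P)$, write
\[
x=a_1b_1+\cdots+a_mb_m+\rho
\]
as in that definition. Each $a_l$ and each $b_l$ is $\mu$ times a sum of two unitaries from (1) or from (2). Also $\|\rho\|\leq1+mK^2\leq\mu^2$, and $\rho\in pPp$ for a projection $p$ with $\tau(p)\leq\eta_0$. So there are unitaries $w,w'$ of the algebra $pPp$ such that
\[
\rho=\mu^2(w+w')=\mu^2\big((w+(1-p))+(w'-(1-p))\big).
\]
The two unitaries on the right belong to (3).

Thus every $x\in\cU(P)$ is $\mu^2$ times a sum of $4m+2$ elements of $\cX$, where $\mu$ does not depend on $x$. As $4m+2\leq n-2$, Lemma \ref{lem-calculus}(2) shows that $\cU(P)$ is good. By Proposition \ref{prop-ball}, there are $\delta>0$ and an integer $k'$, the latter depending only on $n$, such that $W^{k'}$ contains every $u\in\cU(M)$ with $\|u-1\|\leq\delta$.

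Finally, let $u\in\cU(M)$ satisfy $\|u-1\|_2\leq\delta\sqrt{\eta_0}$. The spectral projection $f$ of $u$ for $\{z:|z-1|>\delta\}$ has trace at most $\eta_0$. Hence
\[
u=\big(u(1-f)+f\big)\big(uf+1-f\big)\in W^{k'}W^{194}.
\]
So $W^{k'+194}$ is a neighborhood of $1$ in the strong topology.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-A}]
By Theorem \ref{main-C}, the given algebra embeds into a separable $4$-split II$_1$ factor $P$ which contains $N=L(SL_3(\Z))$ irreducibly. Let $M=\M_{20}(P)$, which contains $P$ diagonally. The property (T) subfactor $\M_{20}(N)\subset M$ is irreducible, so $M$ is non-Gamma by Fact \ref{fact-T}(3). By Theorem \ref{main-B} the group $\cU(M)$ is Steinhaus, and by Fact \ref{fact-RS} it has automatic continuity. This passes to $\cU(M)/\T$ by composing with the quotient map.
\end{proof}

\end{document}
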